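\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^{c}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Flim}{\mathcal{F}^{n}_{\mathrm{lim}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The finite distance criterion]{A short proof of the finite distance criterion for Calabi--Yau \texorpdfstring{$\partial\bar\partial$}{ddbar}-manifolds}
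\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without mixed Hodge structures, of T.-J.~Lee's extension of C.-L.~Wang's finite distance criterion to Calabi--Yau $\partial\bar\partial$-manifolds. In the infinite distance case, an integral over an annulus replaces the monodromy weight filtration, and the hypothesis on that filtration is no longer needed. In the finite distance case, we show by an explicit formula that Lee's hypotheses force the nearby fibers to be K\"ahler. The required Hodge--Riemann relation is then the classical one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
In this note a \emph{Calabi--Yau (CY) manifold} is a compact connected complex manifold with trivial canonical bundle, not necessarily K\"ahler. A holomorphic family of volume forms $\Omega_t$ on CY manifolds gives a potential $-\log\|\Omega_t\|^2_{L^2}$ on the base. For polarized families its complex Hessian is the Weil--Petersson metric. Wang \cite{Wan97} proved that a polarized one-parameter degeneration is at finite distance exactly when the monodromy logarithm kills the limit of $\rH^{n,0}$; see also Hayakawa \cite{Hay95}. For $\partial\bar\partial$-manifolds the same Hessian was studied by Popovici \cite{Pop19}. It is called the \emph{period-map metric}, although its positivity now requires proof.

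Lee \cite{Lee24} extended Wang's criterion to this setting. The longest step is the second Hodge--Riemann relation on $\rH^{2,1}$. Lee polarizes the graded pieces of the limiting mixed Hodge structure, using Fujisawa's pairing and the Clemens--Schmid sequence. He then transfers positivity to the nearby fibers through frames adapted to Deligne's splitting. This is the method of C.~Li \cite{Li22}, who built on Friedman's work on Clemens manifolds \cite{Fri19}. Sano \cite{San24} uses the same method for central fibers without triple points. K.-W.~Chen \cite{Che24} obtains a general signature formula from a converse to the nilpotent orbit theorem. Together with a theorem of Guill\'en and Navarro Aznar, it gives the usual Hodge index under Hypothesis~\ref{hyp:kahler} below. Our aim is to prove the criterion without any of these tools.

\subsection{Statements of the main results}
Let $f\colon\cX\to\Delta$ be a semi-stable degeneration with $n$-dimensional fibers $X_t$ and central fiber $E=E_1\cup\dots\cup E_m$. Write $t=e^{2\pi\ii z}$, and let $N$ be the logarithm of the monodromy on $\rH^n$. When the smooth fibers are CY, put
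\[
\Flim=\lim_{\operatorname{Im}z\to\infty}e^{-zN}\rH^{n,0}(X_t).
\]
We shall see that this limit always exists. In \cite{Lee24} the smooth fibers and all intersections of the $E_i$ are assumed to be $\partial\bar\partial$-manifolds. Then $\Flim$ is the last step of the Hodge filtration of Steenbrink's limiting mixed Hodge structure. Two further hypotheses appear there.

\begin{hypothesis}\label{hyp:weight}
For Steenbrink's weight filtration $W$, all the maps $N^k\colon\mathrm{Gr}^W_{n+k}\rH^n\to\mathrm{Gr}^W_{n-k}\rH^n$ are bijective.
\end{hypothesis}

\begin{hypothesis}\label{hyp:kahler}
Some class in $\rH^2(E;\R)$ restricts to a K\"ahler class on every $E_i$.
\end{hypothesis}

The first half of the criterion is \cite[Theorem 1.1]{Lee24}. We prove it without Hypothesis~\ref{hyp:weight} and without the $\partial\bar\partial$-assumptions.

\begin{theorem}\label{thm:infinite}
Suppose that the smooth fibers are CY and that $N\Flim\neq0$. Then the period-map metric is positive on a punctured neighborhood of $0\in\Delta$, and $0$ is at infinite distance.
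\end{theorem}

The second half is \cite[Theorem 1.2 and Corollary 1.3]{Lee24}. It concerns CY $\partial\bar\partial$-threefolds with $\rH^1(\cO)=\rH^2(\cO)=0$, under Hypothesis~\ref{hyp:kahler} and the condition $N\mathcal F^3_{\mathrm{lim}}=0$. It is contained in the next two statements.

\begin{theorem}\label{thm:HR}
Assume Hypothesis~\ref{hyp:kahler}, and suppose that $\rH^2(X_t;\cO_{X_t})=0$ for small $t\ne0$. Then $X_t$ is K\"ahler for all small $t\neq0$. If $X_t$ is also CY, then the second Hodge--Riemann bilinear relation holds on $\rH^{n-1,1}(X_t)$, and the period-map metric is positive definite on the tangent space $\rH^1(X_t;TX_t)$ to the moduli space.
\end{theorem}

\begin{corollary}\label{cor:finite}
In the situation of Theorem~\ref{thm:HR}, with CY fibers, $0\in\Delta$ is at finite distance if and only if $N\Flim=0$.
\end{corollary}

To prove Theorem~\ref{thm:infinite}, we show that if $N\Flim\ne0$, then $(\rd t/t)\wedge\Omega$ has poles along two components that meet, where $\Omega$ is a suitably normalized relative volume form. Integration over an annulus then gives $\|\Omega_t\|_{L^2}\to\infty$, and this is all that Wang's computation needs.

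To prove Theorem~\ref{thm:HR}, we represent the given class by a $(1,1)$-form $\theta$ near $E$. The K\"ahler form is then
\[
\theta+\ii\,\partial\bar\partial\log\sum_i\frac{e^{\varphi_i}}{|s_i|^{2\varepsilon}},
\]
where $s_i$ cuts out $E_i$ and $\varphi_i$ is a potential that makes $\theta$ positive along $E_i$.

\begin{remark}
Several ingredients have known sources. The expansion in \S\ref{ss:distance} is Wang's \cite{Wan97} and is also used in \cite{Lee24}. For projective families, the relation between distance, volume growth and the geometry of the central fiber is well known; see \cite{Wan97,Wan03,Tos15,BJ17}. The K\"ahler assertion of Theorem~\ref{thm:HR} is a close relative of Bingener's theorem on deformations of K\"ahler spaces \cite{Bin83} and of the gluing of potentials over irreducible components in \cite[\S3]{DP04}. We use neither result and give a direct proof. What this note adds is the observation that Lee's hypotheses lead to the K\"ahler case, the one-step construction above, and the removal of Hypothesis~\ref{hyp:weight}.
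\end{remark}

\begin{remark}
By Theorem~\ref{thm:HR} and Kodaira's embedding theorem, the threefolds covered by \cite[Theorem 1.2]{Lee24} are projective. In particular, Hypothesis~\ref{hyp:kahler} fails for the degenerations that produce the non-K\"ahler threefolds of Clemens and of Hashimoto--Sano. The $\partial\bar\partial$-lemma and the Hodge--Riemann relations for those manifolds are separate results \cite{Fri19,Li22,Lee24,Che24,San24}, which we do not reprove.
\end{remark}

\section{Preliminaries}

\subsection*{Notation}
\emph{Semi-stable} means that $\cX$ is a complex manifold, that $f$ is proper with connected fibers and smooth over $\Delta^*$, and that $E=f^{-1}(0)$ is a reduced simple normal crossing divisor. We shrink $\Delta$ freely and also write $t$ for the function $f$. Put $y=\operatorname{Im}z$ and $\ddc=\ii\,\partial\bar\partial$. On $\rH^n(X_t;\C)$ we use the hermitian form
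\[
\ip{u}{v}=(\ii)^{n^2}\int_{X_t}u\wedge\bar v .
\]
It is positive on nonzero holomorphic $n$-forms. The second Hodge--Riemann relation on $\rH^{n-1,1}$ says that it is negative definite there.

Besides Grauert's coherence and base change theorems, we quote the standard facts in the next two subsections.

\subsection{Compact K\"ahler manifolds}\label{ss:kahler}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. The following can be found in \cite[Chapters 6 and 10]{Voi02}.
\begin{enumerate}
\item[(K1)] Every exact $(1,1)$-form is $\ddc$ of a function, which can be taken real if the form is real.
\item[(K2)] The Hodge decomposition of $\rH^n(X;\C)$ is orthogonal for $\ip{\cdot}{\cdot}$. If $0\neq u\in\rH^{n-1,1}(X)$ and $[\omega]\cup u=0$, then $\ip uu<0$.
\item[(K3)] Let $\Omega_s$ be a holomorphic family of holomorphic $n$-forms on a deformation of $X$ with Kodaira--Spencer class $\kappa$. Then $\partial_s[\Omega_s]|_{s=0}$ lies in $\rH^{n,0}\oplus\rH^{n-1,1}$, and its second component is $\kappa\lrcorner\,\Omega_0$.
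\end{enumerate}

\subsection{Deligne's canonical extension}\label{ss:extension}
Let $\Lambda^\bullet=\Omega^\bullet_{\cX/\Delta}(\log E)$. It fits into the exact sequence of complexes of locally free sheaves
\begin{equation}\label{eq:log}
0\longrightarrow\Lambda^{\bullet}[-1]\xrightarrow{\ (\rd t/t)\wedge\ }\Omega^\bullet_{\cX}(\log E)\longrightarrow\Lambda^\bullet\longrightarrow0 .
\end{equation}
Over the upper half-plane, identify all the groups $\rH^n(X_t;\C)$ with one space $H$ by parallel transport. Normalize the monodromy $T$ so that single-valued sections over $\Delta^*$ satisfy $\sigma(z+1)=T\sigma(z)$. We need two facts from \cite[\S2]{Ste76}; see also \cite[\S11.2]{PS08}. They come from a local computation of $\Lambda^\bullet$ and require no K\"ahler or $\partial\bar\partial$-assumption.
\begin{enumerate}
\item[(D1)] $T=e^N$ is unipotent. The sheaf $\mathbf R^nf_*\Lambda^\bullet$ is locally free, with fiber $\mathbf H^n(E;\Lambda^\bullet/t\Lambda^\bullet)$ at $0$. It is the canonical extension: its sections are the functions $e^{zN}a(t)$ with $a\colon\Delta\to H$ holomorphic. Taking $a(0)$ identifies the fiber at $0$ with $H$.
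\item[(D2)] On this fiber, the residue $N/(2\pi\ii)$ of the Gauss--Manin connection is, up to sign, the connecting homomorphism of \eqref{eq:log} reduced modulo $t$.
\end{enumerate}

\section{The period-map metric near the central fiber}

In this section the smooth fibers are CY, and nothing else is assumed.

\subsection{The poles of the volume form}
The sheaf $f_*\Lambda^n$ is coherent and torsion-free of rank one, hence free. Let $\Omega$ be a generator. For $t\neq0$ its restriction $\Omega_t$ to $X_t$ is nonzero by base change, so it vanishes nowhere. By (D1),
\[
[\Omega_t]=e^{zN}a(t)
\]
with $a$ holomorphic on $\Delta$. Put $a_0=a(0)$ and $V(t)=\ip{\Omega_t}{\Omega_t}$. The period-map metric on $\Delta^*$ is
\[
G\,|\rd z|^2,\qquad G=-\partial_z\partial_{\bar z}\log V .
\]

Wedging with $\rd t/t$ identifies $\Lambda^n$ with $K_{\cX}(E)$. Thus $\Theta=(\rd t/t)\wedge\Omega$ is a meromorphic top form on $\cX$, with at most simple poles and with divisor supported on $E$. Let $D\subset E$ be its polar divisor. It is not empty, since otherwise $\Omega/t$ would be a section of $\Lambda^n$.

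\begin{lemma}\label{lem:volume}
Near $0$ the function $V$ is bounded below by a positive constant. If two components of $D$ meet, then $V(t)\to\infty$ as $t\to0$.
\end{lemma}

\begin{proof}
We integrate over the part of $X_t$ in a small polydisc $\{|w_j|<r\}$. At a general point of $D$ we may take $t=w_0$. Then $\Omega_t=g\,\rd w_1\wedge\dots\wedge\rd w_n$ with $|g|$ bounded below, which gives the first claim.

At a general point of the intersection of two components of $D$ we may take $t=w_0w_1$. Then
\[
\Omega_t=g\,\frac{\rd w_1}{w_1}\wedge\rd w_2\wedge\dots\wedge\rd w_n ,
\]
again with $|g|$ bounded below. On $X_t$ the coordinate $w_1$ runs over the annulus $|t|/r<|w_1|<r$. Hence $V(t)\ge c\log(r^2/|t|)$ for some $c>0$.
\end{proof}

\begin{lemma}\label{lem:residue}
If the components of $D$ are pairwise disjoint, then $Na_0=0$.
\end{lemma}

\begin{proof}
By (D2), it suffices to lift $\Omega$ modulo $t$ to a closed global section of $\Omega^n_{\cX}(\log E)/t\,\Omega^n_{\cX}(\log E)$.

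Near a point of $D$, choose coordinates with $t=w_0\cdots w_k$ and $D=\{w_0=0\}$. Write
\[
\Theta=\frac{\rd w_0}{w_0}\wedge\eta,\qquad\eta=g\,\rd w_1\wedge\dots\wedge\rd w_n,
\]
with $g$ holomorphic. Then $(\rd t/t)\wedge\eta=\Theta$, so $\eta$ lifts $\Omega$. Away from $D$ the section $\Omega$ is divisible by $t$, and we take $\eta=0$. These local lifts are closed modulo $t$, because $\rd\eta$ is a section of $K_{\cX}=t\,\Omega^{n+1}_{\cX}(\log E)$.

Each $\eta$ pulls back on each $E_i$ to the Poincar\'e residue of $\Theta$ along $E_i$, which is zero if $E_i\not\subset D$. So the difference of two lifts is a holomorphic form
\[
\sum_j c_j\,\rd w_0\wedge\dots\wedge\widehat{\rd w_j}\wedge\dots\wedge\rd w_n
\]
with zero pullback to every $E_i$. This means that $w_j$ divides $c_j$ for $j\le k$. Substituting $\rd w_l=w_l\cdot\rd w_l/w_l$ for $l\le k$, we see that the difference lies in $t\,\Omega^n_{\cX}(\log E)$. Hence the lifts glue modulo $t$.
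\end{proof}

\subsection{The infinite distance criterion}\label{ss:distance}
The operator $N$ is real and $T$ preserves the cup product. Therefore
\[
V=\ip{e^{2\ii yN}a(t)}{a(t)}=p(y)+R,\qquad p(y)=\ip{e^{2\ii yN}a_0}{a_0}.
\]
Here $p$ is a real polynomial, and $R$ is a finite sum of terms $y^kb_k(t)$ with $b_k$ smooth on $\Delta$ and $b_k(0)=0$. Such sums are $O(e^{-\pi y})$, and their derivatives in $z$ and $\bar z$ are sums of the same kind.

By Lemma~\ref{lem:volume}, $p(y)$ is bounded below by a positive constant for large $y$. In particular $a_0\neq0$, so $\Flim$ exists and equals $\C a_0$. Differentiating $\log V=\log p+\log(1+R/p)$ gives
\begin{equation}\label{eq:G}
G=-\tfrac14(\log p)''(y)+O(e^{-\pi y}),
\end{equation}
uniformly in $\operatorname{Re}z$.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Since $Na_0\ne0$, two components of $D$ meet, by Lemma~\ref{lem:residue}. Then $V\to\infty$ by Lemma~\ref{lem:volume}, so $p$ has degree $d\geq1$. Now \eqref{eq:G} gives
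\[
G=\frac{d}{4y^2}+O(y^{-3})\ \ge\ \frac1{9y^2}\qquad\text{for }y\gg0 .
\]
Along any path tending to $0\in\Delta$ we have $y\to\infty$. Its length is therefore at least $\int^\infty\rd y/(3y)=\infty$.
\end{proof}

\section{The second Hodge--Riemann relation and finite distance}

\subsection{Extending the class}
The following lemma lets us represent the class in Hypothesis~\ref{hyp:kahler} by a $(1,1)$-form on $\cX$. It is a special case of Steenbrink's theorem that the sheaves $R^qf_*\Lambda^p$ are locally free. We prove it directly in order to avoid mixed Hodge theory. The reduction in the first paragraph is that of Du Bois and Jarraud \cite{DJ74}.

\begin{lemma}\label{lem:vanishing}
If every $E_i$ is K\"ahler and $\rH^2(X_t;\cO_{X_t})=0$ for small $t\neq0$, then the stalk $(R^2f_*\cO_{\cX})_0$ is zero.
\end{lemma}

\begin{proof}
The coherent sheaf $R^2f_*\cO_{\cX}$ vanishes on a punctured disc, so a power of $t$ kills its stalk at $0$. It remains to see that $t$ acts injectively. In the exact sequence
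\[
(R^1f_*\cO_{\cX})_0\longrightarrow\rH^1(E;\cO_E)\longrightarrow(R^2f_*\cO_{\cX})_0\xrightarrow{\ t\ }(R^2f_*\cO_{\cX})_0,
\]
the image of the first map contains the image of $\rH^1(E;\C)=(R^1f_*\C)_0$. So it suffices to show that $\rH^1(E;\C)\to\rH^1(E;\cO_E)$ is onto.

Take a holomorphic \v Cech cocycle $(g_{\alpha\beta})$ on a cover $(U_\alpha)$ of $E$, where each $U_\alpha$ is a union of coordinate hyperplanes in a polydisc. A partition of unity on $\cX$ gives functions $h_\alpha$ on $U_\alpha$, smooth on each component, with $g_{\alpha\beta}=h_\alpha-h_\beta$. On $E_i$ the forms $\bar\partial h_\alpha$ patch together, so the forms $\partial\bar\partial h_\alpha$ patch to an exact $(1,1)$-form. By (K1) it equals $\partial\bar\partial v_i$ for a function $v_i$ on $E_i$. On the compact manifold $E_i\cap E_j$, the difference $v_i-v_j$ is pluriharmonic and hence locally constant.

The closed holomorphic $1$-forms $\partial(h_\alpha-v_i)$ on the hyperplanes $U_\alpha\cap E_i$ therefore have the same pullbacks to the pairwise intersections. Their primitives vanishing at the center of the polydisc agree on these intersections, and so define a holomorphic function $u_\alpha$ on $U_\alpha$. On each component,
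\[
\rd(u_\alpha-u_\beta)=\partial(h_\alpha-h_\beta)=\rd g_{\alpha\beta}.
\]
Thus $(g_{\alpha\beta})$ is cohomologous to the locally constant cocycle $(g_{\alpha\beta}-u_\alpha+u_\beta)$.
\end{proof}

\subsection{A construction of the K\"ahler form}

\begin{lemma}\label{lem:gluing}
Let $\theta$ be a closed real $(1,1)$-form on $\cX$ whose class restricts to a K\"ahler class on every $E_i$. Then $X_t$ is K\"ahler for all small $t\ne0$.
\end{lemma}

\begin{proof}
Let $s_i$ be the canonical section of $\cO_{\cX}(E_i)$, and fix a hermitian metric on this bundle. By (K1) there is a smooth real function $\varphi_i$ on $\cX$ such that $\theta+\ddc\varphi_i$ is positive on $TE_i$. At points of $E_i$, the form $\ddc|s_i|^2$ is semi-positive with kernel $TE_i$. Since $E_i$ is compact, adding a large multiple of $|s_i|^2$ to $\varphi_i$ makes $\theta+\ddc\varphi_i$ positive on all of $T\cX|_{E_i}$. Set
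\[
\psi_i=\varphi_i-\varepsilon\log|s_i|^2,\qquad\omega_i=\theta+\ddc\psi_i\qquad\text{on }\cX\setminus E_i .
\]
On this set $-\ddc\log|s_i|^2$ is the curvature form of the chosen metric. So $\omega_i$ extends to a smooth form on $\cX$. Fix $\varepsilon>0$ so small that each $\omega_i$ is still positive on $T\cX|_{E_i}$.

On $\cX\setminus E$ define
\[
\omega=\theta+\ddc\log\sum_ie^{\psi_i},\qquad\lambda_i=\frac{e^{\psi_i}}{\sum_je^{\psi_j}} .
\]
The form $\omega$ is closed, the weights $\lambda_i>0$ sum to $1$, and differentiation gives
\[
\omega=\sum_i\lambda_i\omega_i+\sum_{i<j}\lambda_i\lambda_j\,\ii\,\partial(\psi_i-\psi_j)\wedge\bar\partial(\psi_i-\psi_j)\ \ge\ \sum_i\lambda_i\omega_i .
\]
Fix $x\in E$. As we approach $x$, the function $\psi_i$ tends to $+\infty$ if $x\in E_i$ and stays bounded otherwise. Hence $\lambda_i\to0$ and $\lambda_i\omega_i\to0$ whenever $x\notin E_i$. The remaining $\omega_i$ are positive at $x$, and their total weight tends to $1$. So $\omega>0$ on $U_x\setminus E$ for some neighborhood $U_x$ of $x$. Since $f$ is proper, $\bigcup_xU_x$ contains $X_t$ for all small $t$.
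\end{proof}

\subsection{Polarization and the finite distance criterion}

\begin{proof}[Proof of Theorem~\ref{thm:HR}]
We have $\rH^2(E;\R)=(R^2f_*\R)_0$. So, after shrinking $\Delta$, the class in Hypothesis~\ref{hyp:kahler} is represented by a closed real $2$-form $\tau$ on $\cX$. The component $\tau^{0,2}$ is $\bar\partial$-closed. By Lemma~\ref{lem:vanishing}, after shrinking again, $\tau^{0,2}=\bar\partial\beta$ for a $(0,1)$-form $\beta$. Then $\theta=\tau-\rd(\beta+\bar\beta)$ has type $(1,1)$, and Lemma~\ref{lem:gluing} shows that $X_t$ is K\"ahler for small $t\neq0$.

Now let $X_t$ be CY. Cup product with a K\"ahler class maps $\rH^{n-1,1}(X_t)$ into
\[
\rH^{n,2}(X_t)=\rH^2(X_t;K_{X_t})\cong\rH^2(X_t;\cO_{X_t})=0 .
\]
By (K2), the form $\ip{\cdot}{\cdot}$ is negative definite on $\rH^{n-1,1}(X_t)$.

Finally, take a deformation of $X_t$ with parameter $s$ and Kodaira--Spencer class $\kappa$. Let $\sigma(s)$ be the class of a holomorphically varying volume form. By (K2) and (K3), the component of $\sigma'$ orthogonal to $\sigma$ is $\kappa\lrcorner\,\sigma$. Hence
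\begin{equation}\label{eq:positive}
-\partial_s\partial_{\bar s}\log\ip\sigma\sigma
=-\frac{\ip{\sigma'}{\sigma'}}{\ip\sigma\sigma}+\frac{|\ip{\sigma'}{\sigma}|^2}{\ip\sigma\sigma^2}
=-\frac{\ip{\kappa\lrcorner\,\sigma}{\kappa\lrcorner\,\sigma}}{\ip\sigma\sigma}.
\end{equation}
Contraction with a volume form is an isomorphism $\rH^1(X_t;TX_t)\to\rH^{n-1,1}(X_t)$, so \eqref{eq:positive} is positive for $\kappa\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By \eqref{eq:positive} we have $G\ge0$ near $0$, with equality only where the Kodaira--Spencer class of $f$ vanishes. If $Na_0=0$, then $p$ is constant, and \eqref{eq:G} gives $G=O(e^{-\pi y})$. A vertical ray in the upper half-plane then has finite length. The converse is Theorem~\ref{thm:infinite}.
\end{proof}

\end{document}
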